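\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
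\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\title[Trend to equilibrium for Euler--Poisson models]{Uniform convergence to equilibrium for finite-energy weak solutions of multi-dimensional hydrodynamic semiconductor models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the damped Euler--Poisson system for one or several species of charge carriers in an insulated bounded domain of dimension at most three. Our main result is an entropy--entropy production inequality on time intervals of unit length, valid for weak solutions of arbitrarily large energy. If the steady states are free of vacuum, it implies that every admissible weak solution converges exponentially to equilibrium. No smallness, no symmetry, and no pointwise bound on density or velocity is assumed. The rate does not depend on the solution, and it is uniform in the drift--diffusion limit. All adiabatic exponents $\gamma\ge1$ are covered, except that several species in three dimensions require either $\gamma>5/4$ or bounded densities.
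\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^d$, $d\in\{1,2,3\}$, be a bounded domain. This article is concerned with the hydrodynamic model for $N\ge1$ species of charge carriers,
\begin{equation}\label{eqsystem}
\begin{cases}
\partial_t n_i+\nabla\cdot J_i=0,\\[1mm]
\partial_t J_i+\nabla\cdot R_i+\nabla p_i(n_i)+z_in_i\nabla\psi=-J_i/\tau_i,\\[1mm]
-\lambda\Delta\psi=\sum_{i=1}^N z_in_i-D,
\end{cases}
\qquad R_i:=\frac{J_i\otimes J_i}{n_i}.
\end{equation}
Here $n_i\ge0$ and $J_i$ are the density and the momentum of species $i$, $z_i\in\R$ is its charge per unit mass, and $\tau_i>0$ is its relaxation time. The doping profile $D$ and the constant $\lambda>0$ are given, and $\psi$ is the electrostatic potential. The cases $N=1$ and $N=2$ are the unipolar and the bipolar model of semiconductor theory \cite{MRS}, while $N=1$, $z_1=0$ gives the damped Euler equations. Typical pressure laws are $p_i(s)=s^{\gamma_i}$ with $\gamma_i\ge1$, and the Fermi--Dirac law, which behaves like $s$ for small $s$ and like $s^{5/3}$ for large $s$. In the time variable $\tau t$, the formal limit $\tau_i=\tau\to0$ is the drift--diffusion--Poisson system.

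The boundary is insulating:
\begin{equation}\label{eqbc}
\nu\cdot J_i=\nu\cdot\nabla\psi=0\quad\text{on }\partial\Omega,
\end{equation}
where $\nu$ is the outer unit normal. We write $\ol f$ for the mean value of $f$ and $\|f\|_s$ for its $L^s$ norm. The mean densities $M_i:=\ol{n_i}$ are conserved.

Our aim is to decide whether weak solutions of \eqref{eqsystem}--\eqref{eqbc} which merely have finite energy relax to equilibrium, and how fast. For smooth solutions near equilibrium, exponential decay is due to Hsiao and Yang \cite{HY} in one dimension and to Guo and Strauss \cite{GS} in three; see \cite{FHMZ} for a non-isentropic bipolar model. Large smooth solutions in the overdamped regime are studied in \cite{CJ,PSX}. In general, large solutions form shocks. Exponential decay of one-dimensional $L^\infty$ entropy solutions is proved in \cite{HPY,HLYY}, and a multi-dimensional bipolar problem is treated in \cite{YZ} under a priori $L^\infty$ assumptions. For $d\ge2$, pointwise bounds are not known for general data, and the usual multiplier argument fails without them. Indeed, the energy controls $R_i$ only in $L^1$, so the momentum balance calls for Lipschitz test fields, and the electric field is not Lipschitz even for bounded densities. We know of no earlier decay result for $d\ge2$ that rests on the energy alone.

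We start from the entropy method of Fellner and Kniely \cite{FK} for drift--diffusion--Poisson systems, which builds on an idea of Gajewski and G\"artner \cite{GG}. There, each flux is divided by its equilibrium density and paired with the relative electric field. Poisson's equation turns the result into a weighted $L^2$ distance to equilibrium, and one arrives at an entropy--entropy production (EEP) inequality which is uniform in a relaxation parameter. We apply this pairing to the momentum balance, with a separate field for each species, so that no recombination is needed. It controls the densities in a weak norm. The main new step upgrades this to a control of the full energy, by expanding Serre's sharp compensated integrability inequality \cite{Se18} around the equilibrium. Time-averaged functional inequalities appear in the kinetic theory of \cite{AAMN}, and Lu \cite{Lu} has used Brenier maps as test fields against a non-negative stress for the linear Langevin equation.

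For $f$ on $\Omega$, let $\cG f$ be the solution with zero mean of $-\lambda\Delta u=f-\ol f$, $\nu\cdot\nabla u=0$. Thus $\psi=\cG(\sum_iz_in_i-D)$. For $\partial\Omega\in C^3$, the operator $\cG$ is bounded from $L^s$ to $W^{2,s}$, $1<s<\infty$, and from $C^{1/2}$ to $C^{2,1/2}$. By Sobolev's embedding, or directly if $d=1$,
\begin{equation}\label{eqq}
\|\nabla\cG f\|_{q'}\le C\|f\|_q,\qquad q:=\frac{2d}{d+1},\qquad \frac1q+\frac1{q'}=1.
\end{equation}

\begin{assumption}\label{assump}
The following hypotheses are in force unless stated otherwise.
\begin{itemize}
\item $\Omega$ is connected, $\partial\Omega\in C^3$, $D\in L^\infty(\Omega)$, $M_i>0$, and $\sum_iz_iM_i=\ol D$.
\item $p_i\in C([0,\infty))\cap C^2((0,\infty))$, $p_i(0)=0$, and $p_i'>0$. There are $\gamma_i\ge1$ and $c,C>0$ with $cs^{\gamma_i-1}\le p_i'(s)\le Cs^{\gamma_i-1}$ for $s\ge1$.
\item If $d=3$ and $N\ge2$, then $\gamma_i>5/4$ for all $i$.
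\end{itemize}
By \emph{the data} we mean $\Omega,D,\lambda,z_i,M_i,p_i$. The relaxation times are not part of the data.
\end{assumption}

Put $h_i(s):=\int_1^sp_i'(\sigma)\sigma^{-1}d\sigma$ and $H_i(s):=sh_i(s)-p_i(s)$, so that $H_i'=h_i$ and $H_i(0+)=0$. The \emph{entropy functional}, which is the total energy, and the \emph{entropy production functional} are
\[
E:=\int_\Omega\Big(\sum_i\Big(\frac{|J_i|^2}{2n_i}+H_i(n_i)\Big)+\frac\lambda2|\nabla\psi|^2\Big)dx,
\qquad P:=\sum_i\int_\Omega\frac{|J_i|^2}{\tau_in_i}\,dx.
\]

A vector field $\xi$ is \emph{tangential} if $\nu\cdot\xi=0$ on $\partial\Omega$. Let $\rho$, $J$, $\Sigma$ be integrable scalar, vector, and symmetric matrix fields on $(0,T)\times\Omega$. We say that $(\rho,J,\Sigma)$ is \emph{balanced by} the integrable force $f$ if
\begin{equation}\label{eqbalanced}
\iint(\rho\,\partial_t\zeta+J\cdot\nabla\zeta)=0,\qquad
\iint(J\cdot\partial_t\xi+\Sigma:\nabla\xi+f\cdot\xi)=0
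\end{equation}
for all $\zeta$ and all tangential $\xi$ of class $C^1_c((0,T)\times\ol\Omega)$.

\begin{definition}
A \emph{weak solution} on $(0,T)$ is a family $(n_i,J_i)_i$ such that
\begin{itemize}
\item $n_i\ge0$, $\ol{n_i(t)}=M_i$, and $J_i=0$ on $\{n_i=0\}$, where quotients by $n_i$ are set to zero,
\item $E\in L^\infty(0,T)$ and $n_i\in L^2(0,T;L^q(\Omega))$,
\item $(n_i,J_i,R_i+p_i(n_i)\Id)$ is balanced by $-z_in_i\nabla\psi-J_i/\tau_i$.
\end{itemize}
A \emph{global admissible solution} is a weak solution on every $(0,T)$ which satisfies
\begin{equation}\label{eqeplaw}
E(t_1)+\int_{t_0}^{t_1}P\,dt\le E(t_0)\qquad\text{for a.e. }0<t_0<t_1.
\end{equation}
A \emph{steady state} is a time-independent weak solution with $J_i=0$.
\end{definition}

The condition $n_i\in L^2(0,T;L^q)$ serves to make the electric force integrable, by \eqref{eqq}, and this norm enters none of our constants. The condition follows from the energy bound if $d=1$ or if $\gamma_i\ge q$, for instance if $\gamma_i=5/3$. We do not discuss the existence of admissible solutions. Our results hold for each of them, however it is constructed, and shocks and vacuum are allowed.

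\begin{proposition}[Equilibrium States]\label{propeq}
Steady states exist and are continuous on $\ol\Omega$. Suppose that
\begin{equation}\label{eqV}\tag{V}
\text{all densities of all steady states are positive on }\ol\Omega.
\end{equation}
Then there is exactly one steady state $(n_{i,\infty})_i$. Together with its potential $\psi_\infty$ it is of class $C^1(\ol\Omega)$, and $h_i(n_{i,\infty})+z_i\psi_\infty$ is constant for each $i$. Condition \eqref{eqV} holds in each of the following cases:
\begin{itemize}
\item[(a)] $h_i(0+)=-\infty$ for all $i$;
\item[(b)] $N=1$, and either $z_1=0$, or $z_1>0$ and $\essinf D>0$;
\item[(c)] $N=2$, $z_2<0<z_1$, and $z_2M_2<\essinf D\le\esssup D<z_1M_1$.
\end{itemize}
The third item of Assumption \ref{assump} is not needed here.
\end{proposition}

Case (a) contains the isothermal and the Fermi--Dirac law with an arbitrary doping profile, which may be discontinuous and change sign. Condition \eqref{eqV} is necessary for all solutions to converge to one positive equilibrium, because steady states are solutions. We write $E_\infty$ for the entropy of the equilibrium and set
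\[
\Theta:=\max_i\big(\tau_i+\tau_i^{-1}\big).
\]
Since $P$ vanishes whenever the fluid is at rest, $E-E_\infty$ cannot be bounded by $P$ at a fixed time. Our EEP inequality therefore involves a time interval. It does not use \eqref{eqeplaw}.

\begin{theorem}[Entropy--Entropy Production Estimate]\label{theoremeep}
Assume \eqref{eqV}. For every $E_0>0$ there is a constant $C_{EEP}(E_0)$, depending only on $E_0$ and the data, such that
\[
\essinf_{(0,1)}\,(E-E_\infty)\le\frac12\esssup_{(0,1)}\,(E-E_\infty)+C_{EEP}(E_0)\,\Theta\int_0^1P\,dt
\]
for all $\tau_i>0$ and all weak solutions on $(0,1)$ with $E-E_\infty\le E_0$ a.e.
\end{theorem}

\begin{theorem}[Exponential Decay of the Relative Entropy]\label{theoremdecay}
Assume \eqref{eqV}. There is $\kappa>0$, depending only on the data, such that for all $\tau_i>0$ every global admissible solution with $E(0+)-E_\infty\le E_0$ satisfies
\[
E(t)-E_\infty\le C\big(E(0+)-E_\infty\big)e^{-\kappa t/\Theta}\qquad\text{for a.e. }t>0.
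\]
The constant $C$ depends only on $E_0$ and the data.
\end{theorem}

The rate $\kappa$ can be computed from the constants of standard Sobolev and elliptic estimates. A compactness argument enters only the prefactor $C$ for large $E_0$. For $\tau_i=\tau\le1$ we have $t/\Theta\ge\tau t/2$, so the decay is uniform on the drift--diffusion time scale. The factor $1/\Theta$ is the one found in the damped oscillator $\ddot x+\dot x/\tau+x=0$, both for small and for large $\tau$.

\begin{corollary}[Exponential Convergence to the Equilibrium]\label{corconv}
In the situation of Theorem \ref{theoremdecay}, for a.e.\ $t>0$,
\[
\sum_i\big(\|n_i-n_{i,\infty}\|_1^2+\|J_i\|_1^2\big)+\|\psi-\psi_\infty\|_{H^1}^2\le Ce^{-\kappa t/\Theta}.
\]
If $n_i\le K$ on $(0,\infty)\times\Omega$, the $L^1$ norms can be replaced by $L^2$ norms. In cases (a) and (c), the restriction $\gamma_i>5/4$ can then be dropped, with $C$ and $\kappa$ depending also on $K$.
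\end{corollary}

Proposition \ref{propeq} is proved in Section \ref{seceq}. Section \ref{seceep} develops the estimates leading to Theorem \ref{theoremeep}, and Section \ref{secconv} deduces the convergence results. Some remaining questions are listed at the end.

\section{Steady states and the equilibrium}\label{seceq}

The first lemma is formulated so that it also applies to weak limits.

\begin{lemma}\label{lemmareg}
Let $n_i\in L^q(\Omega)$ and $\hat p_i\in L^1(\Omega)$ be non-negative with $n_i\le C(1+\hat p_i)$, and let $\psi=\cG(\sum_iz_in_i-D)$. If $\nabla\hat p_i=-z_in_i\nabla\psi$ in distributions for all $i$, then $n_i\in L^\infty$, $\psi\in C^1(\ol\Omega)$, and $\hat p_i$ is Lipschitz.
\end{lemma}

\begin{proof}
By \eqref{eqq}, $\hat p_i\in W^{1,1}$ and $|\nabla\ln(1+\hat p_i)|\le C|\nabla\psi|\in L^{q'}\subset L^3$. Trudinger's inequality (Morrey's if $d\le2$) gives $\hat p_i,n_i\in L^4$. Hence $\psi\in W^{2,4}\subset C^1(\ol\Omega)$ and $\hat p_i\in W^{1,4}\subset L^\infty$. Thus $n_i$ and $\nabla\hat p_i$ are bounded.
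\end{proof}

\begin{proof}[Proof of Proposition \ref{propeq}]
\textbf{Step 1: existence.} Let $g_i$ be the inverse of $h_i$, extended by zero below $h_i(0+)$. For $v\in C(\ol\Omega)$ there is a unique $c_i$, depending continuously on $v$, such that $g_i(c_i-z_iv)$ has mean $M_i$. The map $Tv:=\cG(\sum_iz_ig_i(c_i-z_iv)-D)$ is continuous and compact on $C(\ol\Omega)$.

Suppose that $v=\sigma Tv$ with $\sigma\in[0,1]$, and let $k$ be a median of $v$. Then $g_i(c_i-z_ik)\le2M_i$. Since $s\mapsto\sum_iz_ig_i(c_i-z_is)$ is non-increasing, $-\lambda\Delta v\le C$ on $\{v>k\}$ and $-\lambda\Delta v\ge-C$ on $\{v<k\}$. The truncations $(\pm(v-k)-s)_+$, $s\ge0$, vanish on half of $\Omega$, so they obey a uniform Sobolev--Poincar\'e inequality. Stampacchia's truncation argument gives $|v-k|\le C$, and $\ol v=0$ gives $|v|\le C$. By Schaefer's theorem, $T$ has a fixed point $\psi$. As $(p_i\circ g_i)'=g_i$, the densities $g_i(c_i-z_i\psi)$ form a steady state.

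\smallskip\noindent\textbf{Step 2: regularity and uniqueness.} By Lemma \ref{lemmareg} with $\hat p_i=p_i(n_i)$, every steady state is continuous, $\psi\in C^1(\ol\Omega)$, and
\begin{equation}\label{eqfermi}
h_i(n_i)+z_i\psi\ \text{ is constant on each component of }\{x\in\ol\Omega:n_i(x)>0\}.
\end{equation}
For two positive steady states $n,\wt n$, we multiply the differences of these identities by $n_i-\wt n_i$, integrate, and sum. This gives
\[
\sum_i\int_\Omega\big(h_i(n_i)-h_i(\wt n_i)\big)(n_i-\wt n_i)+\lambda\int_\Omega|\nabla(\psi-\wt\psi)|^2=0,
\]
so they coincide.

\smallskip\noindent\textbf{Step 3: absence of vacuum.} A component of $\{n_i>0\}$ on which $n_i$ has a positive lower bound is open and closed, hence equal to $\ol\Omega$. In case (a), \eqref{eqfermi} gives such a bound.

In case (b) with $z_1=0$, the density is constant. Let $z_1>0$. Testing Poisson's equation with $(\psi-\max\psi+\epsilon)_+$ and letting $\epsilon\to0$, we find a maximum point $x_0$ of $\psi$ with $z_1n_1(x_0)\ge\essinf D>0$. By \eqref{eqfermi}, $n_1\ge n_1(x_0)$ on the component of $x_0$.

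In case (c), put $K_i:=\max n_i$ and $\Delta_i:=(h_i(K_i)-h_i(0+))/|z_i|\in(0,\infty]$. The hypothesis is invariant under exchanging the species and reversing the signs of $z_i,D,\psi$. So we may assume $\Delta_1\ge\Delta_2$. The function $\zeta=(n_1-K_1+\epsilon)_+$ satisfies $\nabla\zeta\cdot\nabla\psi\le0$. Testing Poisson's equation with $\zeta$ and letting $\epsilon\to0$, we find $x_0$ with $n_1(x_0)=K_1$ and $z_1K_1+z_2n_2(x_0)\le\esssup D$. Since $K_1\ge M_1$, we get $n_2(x_0)>0$. On the component of $\{n_1n_2>0\}$ containing $x_0$, the sum $h_1(n_1)/z_1+h_2(n_2)/|z_2|$ is constant. There we have $n_2\ge n_2(x_0)$ and
\[
\frac{h_1(K_1)-h_1(n_1)}{z_1}\le\frac{h_2(K_2)-h_2(n_2(x_0))}{|z_2|}<\Delta_2\le\Delta_1.
\]
Both densities thus have positive lower bounds on this component, which must be $\ol\Omega$.
\end{proof}

\section{Derivation of the EEP inequality on a time interval}\label{seceep}

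We assume \eqref{eqV} and consider a weak solution on $(0,1)$. Set
\begin{gather*}
r_i:=n_i-n_{i,\infty},\qquad \pi_i:=p_i(n_i)-p_i(n_{i,\infty}),\qquad \phi:=\psi-\psi_\infty=\cG\textstyle\sum_iz_ir_i,\\
\cH_i:=H_i(n_i)-H_i(n_{i,\infty})-h_i(n_{i,\infty})r_i,\qquad W_i:=|\pi_i|\min\{|r_i|,|r_i|^{1/d}\}.
\end{gather*}
The index $i$ is omitted when one species is considered.

\begin{lemma}\label{lemmarel}
The relative entropy is
\[
E-E_\infty=\int_\Omega\Big(\sum_i\Big(\frac{|J_i|^2}{2n_i}+\cH_i\Big)+\frac\lambda2|\nabla\phi|^2\Big)dx.
\]
\end{lemma}

\begin{proof}
The two sides differ by $\sum_i\int h_i(n_{i,\infty})r_i+\lambda\int\nabla\psi_\infty\cdot\nabla\phi$. By Poisson's equation this equals $\sum_i\int(h_i(n_{i,\infty})+z_i\psi_\infty)r_i$, which vanishes because $\ol{r_i}=0$.
\end{proof}

Let $L_0:=1+2\max_i\|n_{i,\infty}\|_\infty$ and $r^\flat:=r\one_{\{n\le L_0\}}$. Recall that $n_\infty$ is bounded away from zero. On $\{n\le L\}$ we therefore have $|\pi|\simeq|r|$ and $\cH\simeq W\simeq r^2$, with constants depending on $L$. On $\{n>L_0\}$ we have $r\simeq n$, $\pi\simeq n^\gamma$, and $W\simeq n^{\gamma+1/d}$, while $\cH\simeq n^\gamma$ if $\gamma>1$ and $\cH\simeq n\ln(1+n)$ if $\gamma=1$. With Taylor's formula it follows that
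\begin{equation}\label{eqelem}
\begin{gathered}
|r|\le C|\pi|,\qquad \cH\le CW,\\
(r^\flat)^2+|r-r^\flat|+|\pi-p'(n_\infty)r^\flat|+\min\{\pi^2,|\pi|\}\le C\cH.
\end{gathered}
\end{equation}
We shall compare the quantities
\begin{align*}
\cE&:=\esssup_{(0,1)}\,(E-E_\infty),&
\cK&:=\sum_i(1+\tau_i^{-2})\int_0^1\!\!\int_\Omega\frac{|J_i|^2}{n_i}\le\Theta\int_0^1P\,dt,\\
Y(I)&:=\sum_i\int_I\int_\Omega W_i,&
\cN&:=\sum_i\|r_i^\flat\|_{L^2(0,1;H^1(\Omega)^*)}\le C\cE^{1/2}.
\end{align*}
Theorem \ref{theoremeep} is trivial if $\cK>\cE$, so we assume throughout that
\[
\cK\le\cE\le E_0.
\]
Constants may depend on $E_0$ and the data, but never on the $\tau_i$. On $(0,1)\times\Omega$ we have
\begin{equation}\label{eqkinetic}
\|R\|_1\le C\cK,\qquad (1+\tau^{-1})\|J\|_1\le C\cK^{1/2}.
\end{equation}
Let $\|\cdot\|_*$ be the norm of $C^1(\ol\Omega)^*$. The continuity equation gives
\begin{equation}\label{eqslow}
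\|n(t)-n(s)\|_*\le C\cK^{1/2}\qquad\text{for a.e. }s,t\in(0,1).
\end{equation}

\subsection*{Localisation}
A \emph{chart} is a map $\Xi$ on a cube $Q\subset\R^d$ centred at $0$ with side less than one. It is either a translation into $\Omega$, or it is given by normal coordinates,
\[
\Xi(y)=X(y_1,\dots,y_{d-1})-y_d\,\nu(X(y_1,\dots,y_{d-1})),
\]
where $X$ parametrises $\partial\Omega$ as a graph over a tangent plane. In the second case, $\Omega$ corresponds to $\{y_d>0\}$. The map $\Xi$ is of class $C^2$, and $\Xi'(0)$ is orthogonal. Put
\[
\Phi:=\Xi^{-1},\qquad \mu:=|\det\Xi'|,\qquad G:=\mu\,\Phi'\Phi'^T.
\]
Functions of $x$ are regarded as functions of $y$ by means of $\Xi$. We have $G_{kd}=0$ for $k<d$. Hence $\Phi'^T\wt\xi$ is tangential exactly when $\wt\xi_d=0$ on $\{y_d=0\}$. In a boundary chart we extend scalars and $G$ evenly in $y_d$, so that $\mu$ and $G$ are Lipschitz on $Q$. Vectors and matrices are extended by $v(Oy)=Ov(y)$ and $A(Oy)=OA(y)O$, where $O$ is the reflection in $y_d$.

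Given $\eta\in(0,\frac12]$, take a maximal $\epsilon$-separated set $\{x_\alpha\}\subset\ol\Omega$ and cut-off functions $\chi_\alpha\in C_c^\infty(B_{2\epsilon}(x_\alpha);[0,1])$ equal to $1$ on $B_\epsilon(x_\alpha)$. Then the sets $\{\chi_\alpha=1\}$ cover $\ol\Omega$, and $\sum_\alpha\chi_\alpha\le5^d$. If $\epsilon$ is small, each $\chi_\alpha$ is supported in the image of a chart on which
\begin{equation}\label{eqeta}
\tfrac12\le\mu\le2,\qquad (1-\eta)\Id\le G\le(1+\eta)\Id.
\end{equation}
We use $\eta=\frac12$ except in Proposition \ref{propstrong}.

Let $(\rho,J,\Sigma)$ be balanced by $f$, and let $\chi=\theta(t)\chi_\alpha$ with $\theta\in C_c^\infty((0,1);[0,1])$. The \emph{localised tensor}
\begin{equation}\label{eqZ}
Z:=\chi\mu\begin{pmatrix}\rho&(\Phi'J)^T\\ \Phi'J&\Phi'\Sigma\Phi'^T\end{pmatrix},
\end{equation}
reflected if necessary, has compact support in $(0,1)\times Q$. We regard it as a field on $\R^m$ or on $\T^m=\R^m/\mathbb Z^m$, where $m:=d+1$. Its row-wise divergence $\Div Z=(g_0,g')$ in $(t,y)$ is an integrable function, and
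\begin{equation}\label{eqdivZ}
|g_0|\le C\big(|\theta'||\rho|+\theta|J|\big),\qquad |g'|\le C\big(|\theta'||J|+\theta|\Sigma|+\theta|f|\big).
\end{equation}
Indeed, in a boundary chart the symmetry of $Z$ allows us to restrict to test fields with $\wt\xi_d=0$ on $\{y_d=0\}$. Then $\xi=\chi\Phi'^T\wt\xi$ is allowed in \eqref{eqbalanced}, and $\Sigma:\nabla\xi=\chi\,\Phi'\Sigma\Phi'^T:\nabla_y\wt\xi+O(\theta|\Sigma||\wt\xi|)$. The continuity equation is treated in the same way.

We use the following inequality of Serre \cite[Theorem 2.3]{Se18}. If $k\ge2$ and $Z\ge0$ is a compactly supported, integrable, symmetric $k\times k$ matrix field on $\R^k$, then
\begin{equation}\label{eqserre}
\int(\det Z)^{1/(k-1)}\le C\|\Div Z\|_1^{k/(k-1)}.
\end{equation}
(The integrable case follows from the smooth one by mollification and Fatou's lemma.) For $k=m$, we may replace $Z$ by $U Z(t/\sigma,y)U$ with $U=\operatorname{diag}(\sigma,\Id)$. This gives the bound $C\sigma^{-1/d}(\sigma\|g_0\|_1+\|g'\|_1)^{1+1/d}$, and optimising in $\sigma>0$ yields
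\begin{equation}\label{eqserre2}
\int(\det Z)^{1/d}\le C\|g_0\|_1^{1/d}\|g'\|_1.
\end{equation}

\subsection*{The electric force}
We speak of \emph{case I} if $d\le2$ or all $\gamma_i>5/4$. Otherwise $d=3$ and $N=1$, which is \emph{case II}. In case II we cannot estimate the force in $L^1$. Instead we write the repulsion of like charges as the divergence of a non-negative stress. In the whole space this device is due to Irving and Kirkwood \cite{IK}, and Serre \cite{Se19} combined it with \eqref{eqserre}. For $d=3$, $\sigma\in L^{6/5}(\Omega)$, $u=\cG\sigma$, and tangential $\xi\in C^1(\ol\Omega)$, define
\[
\cF(\sigma)[\xi]:=\lambda\int_\Omega\Big(\nabla u\otimes\nabla u-\frac12|\nabla u|^2\Id\Big):\nabla\xi+\ol\sigma\int_\Omega\nabla u\cdot\xi.
\]
If $\sigma\in L^{3/2}$, this equals $\int_\Omega\sigma\nabla u\cdot\xi$, by integration by parts and density.

\begin{lemma}\label{lemmastress}
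Let $d=3$ and $0\le\sigma\in L^{6/5}(\Omega)$. There are a symmetric matrix field $S\ge0$ and a vector field $F$, depending continuously on $\sigma$ in $L^1$, such that
\[
\cF(\sigma)[\xi]=\int_\Omega(F\cdot\xi-S:\nabla\xi),\qquad \|S\|_1+\|F\|_1\le C\|\sigma\|_{6/5}^2.
\]
\end{lemma}

\begin{proof}
The fields constructed below are the diagonal values of bounded bilinear maps $L^{6/5}\times L^{6/5}\to L^1$. So we may assume that $\sigma$ is bounded. By a partition of unity, whose derivatives add terms of size $|S|$ to $F$, we may also assume that $\xi=\Phi'^T\wt\xi$ is supported in a fixed compact part of one chart.

Put $\wt\sigma:=\mu\sigma$. After reflection, $-\lambda\nabla\cdot(G\nabla u)=\wt\sigma-\mu\ol\sigma$ in $Q$. Up to a factor $\frac12$ in boundary charts, $\cF(\sigma)[\xi]$ equals $\int_Q\wt\sigma\mu^{-1}G\nabla u\cdot\wt\xi\,dy$. Let $\Gamma(\cdot,y')$ be the fundamental solution of $-\lambda\nabla\cdot(G(y')\nabla)$ with pole $y'$. It satisfies
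\[
G(y')\nabla_y\Gamma=-k_0(y,y')(y-y'),\qquad k_0:=\frac{|G(y')^{-1/2}(y-y')|^{-3}}{4\pi\lambda\sqrt{\det G(y')}}.
\]
Define
\[
U(y):=\int_Q\Gamma\,\wt\sigma(y')\,dy',\qquad V(y):=\int_Q\big(G(y)-G(y')\big)\nabla_y\Gamma\,\wt\sigma(y')\,dy'.
\]
The kernel of $V$ is $O(|y-y'|^{-1})$. The Hardy--Littlewood--Sobolev inequality and the energy estimate for $u$ give $\|V\|_6+\|\nabla U\|_2+\|\nabla u\|_2\le C\|\sigma\|_{6/5}$. Moreover,
\[
-\lambda\nabla\cdot\big(G\nabla(u-U)\big)=\lambda\nabla\cdot V-\mu\ol\sigma.
\]
By the interior $W^{1,6}$ estimate, $\nabla(u-U)$ is bounded in $L^6_{\rm loc}(Q)$ by $C\|\sigma\|_{6/5}$.

Let $k\ge0$ be the symmetrisation of $k_0(y,y')/\mu(y')$ in $(y,y')$. These two kernels differ by $O(|y-y'|^{-2})$, because $G$ and $\mu$ are Lipschitz. On the support of $\wt\xi$ we thus have
\[
\mu^{-1}G\nabla u(y)=-\int_Qk(y,y')(y-y')\wt\sigma(y')\,dy'+V_1(y),\qquad\|V_1\|_6\le C\|\sigma\|_{6/5}.
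\]
The term $\wt\sigma V_1$ goes into $F$. By the symmetry of $k$, the integral term contributes
\[
-\frac12\int_Q\!\int_Q\!\int_0^1k\,\wt\sigma(y)\wt\sigma(y')\,(y-y')\otimes(y-y'):\nabla\wt\xi\big(y'+s(y-y')\big)\,ds\,dy\,dy'.
\]
This has the form $-\int_Q\wt S:\nabla\wt\xi$ with $\wt S\ge0$ and
\[
\|\wt S\|_1\le C\iint\frac{\wt\sigma(y)\wt\sigma(y')}{|y-y'|}\le C\|\sigma\|_{6/5}^2.
\]
Finally we undo the reflection and define $S$ by $\wt S=\mu\Phi'S\Phi'^T$. This preserves the sign and adds only terms of size $|S|$ to $F$.
\end{proof}

\begin{lemma}\label{lemmaforce}
There is a function $\omega$ with $\omega(L)\to0$ as $L\to\infty$ such that the following holds. For every $L\ge L_0$ there are $S_i\ge0$ and $F_i$ which satisfy, for a.e.\ $t$ and all tangential $\xi$,
\[
\int_\Omega z_ir_i\nabla\phi\cdot\xi=\int_\Omega(F_i\cdot\xi-S_i:\nabla\xi)
\]
and
\begin{align*}
\|S_i\|_1&\le\omega(L)\cE^{1/3}\textstyle\sum_j\|W_j\|_1,\\
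\|F_i\|_1+\|\nabla\phi\|_2^2&\le C_L\textstyle\sum_j\|\cH_j\|_1+\omega(L)\cE^{1/3}\sum_j\|W_j\|_1.
\end{align*}
\end{lemma}

\begin{proof}
Split $r=v+\sigma$ with $\sigma:=r\one_{\{n>L\}}\ge0$. Then $\|v\|_2^2\le C_L\|\cH\|_1$.

In case I, let $\beta:=(2d-1)/(d+1)$, which equals $\frac12,1,\frac54$ for $d=1,2,3$. Then $\sigma^{\beta+1/d}\le CW$, and $\sigma^\beta\le o(1)\cH$ as $L\to\infty$. H\"older's inequality and $\cE\le E_0$ give
\begin{equation}\label{eqtail}
\|\sigma\|_q^2\le\Big(\int_\Omega\sigma^\beta\Big)^{1/d}\int_\Omega\sigma^{\beta+1/d}\le o(1)\,\cE^{1/3}\|W\|_1.
\end{equation}
By \eqref{eqq}, the claim holds with $S_i=0$ and $F_i=z_ir_i\nabla\phi$.

In case II we use instead
\[
\|\sigma\|_{6/5}^2\le\|\sigma\|_1^{2/3}\int_\Omega\sigma^{4/3}\le o(1)\,\cE^{1/3}\|W\|_1.
\]
We have $\|\nabla\cG r\|_2\le C\|r\|_{6/5}$ and
\[
zr\nabla\phi=z^2\big(v\nabla\cG r+\sigma\nabla\cG v+\sigma\nabla\cG\sigma\big).
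\]
The first two terms go into $F$, since $\|v\nabla\cG r\|_1\le\|v\|_2^2+\|\nabla\cG r\|_2^2$ and $\|\sigma\nabla\cG v\|_1\le C_L\|\sigma\|_1\le C_L\|\cH\|_1$. Lemma \ref{lemmastress} applies to the third.
\end{proof}

Subtracting the equation of the equilibrium, we obtain that
\begin{equation}\label{eqrelative}
(r,J,R+S+\pi\Id)\ \text{ is balanced by }\ f:=-z(r\nabla\psi_\infty+n_\infty\nabla\phi)-F-J/\tau.
\end{equation}
Likewise, $(n,J,R+S+p(n)\Id)$ is balanced by $f-zn_\infty\nabla\psi_\infty$. The next result adapts Serre's gain of integrability \cite{Se18} to our system.

\begin{proposition}\label{propint}
We have $Y((0,1))\le C$.
\end{proposition}

\begin{proof}
The localised tensor of $(n,J,R+S+p(n)\Id)$ is non-negative, and its determinant is at least $c\chi^mn\,p(n)^d$. We apply \eqref{eqdivZ} and \eqref{eqserre2}, let $\theta\uparrow1$ with $\|\theta'\|_1\le2$, and sum over the charts. Since $n,J,R,p(n),\nabla\phi$ are bounded in $L^\infty(0,1;L^1)$, this gives
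\[
\iint n^{1/d}p(n)\le C\big(1+\|S\|_1+\|F\|_1\big).
\]
Note that $W\le C(1+n^{1/d}p(n))$. The same computation with $S=0$ and $F=zr\nabla\phi$, which is integrable by the definition of a solution, shows that $Y:=Y((0,1))$ is finite. Lemma \ref{lemmaforce} now gives $Y\le C_L+C\omega(L)Y$, and we choose $L$ large.
\end{proof}

\subsection*{A relative form of compensated integrability}
For a constant positive definite $m\times m$ matrix $A_0$, let $\cS$ be the set of functions $w$ on $\T^m$ with $\ol w=0$ and $D^2w\ge-A_0^{-1}$. The inequality $w(y+h)\ge w(y)+\nabla w(y)\cdot h-C|h|^2$ gives $\|\nabla w\|_\infty^2\le C\osc w$. Hence $\cS$ is bounded in $W^{1,\infty}$ and, by semiconvexity, compact in $W^{1,s}$ for all $s<\infty$. As $m\le4$, Morrey's inequality gives $\osc w\le C\|\nabla w\|_5\le C\|\nabla w\|_2^{2/5}$. Therefore
\begin{equation}\label{eqsemiconvex}
\|w\|_\infty\le C\|\nabla w\|_\infty\le C\min\big\{1,\|\nabla w\|_2^{1/5}\big\}\qquad\text{for }w\in\cS.
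\end{equation}

The first estimate of the next lemma comes from Serre's proof of his periodic inequality \cite[Theorem 2.1]{Se18}, in which we keep the divergence term. The second uses an identity familiar from Aubin's functionals \cite{Au}.

\begin{lemma}\label{lemmaci}
Let $Z\in L^1(\T^m)$ be symmetric with $\Div Z\in L^1$ and $A_0+Z\ge0$. Let $a\in L^1(\T^m)$ satisfy $a\ge\frac14$ and $a^d\le\det(A_0+Z)/\det A_0$. Then there is $w\in\cS$ such that
\begin{gather}
\ol a\le1+\frac{X}{d}+X^2,\qquad X:=\int A_0^{-1}:Z-\int\Div Z\cdot\nabla w,\label{eqci1}\\
\|\nabla w\|_2^2\le C(A_0)\Big|\int(a-1)w\Big|.\label{eqci2}
\end{gather}
\end{lemma}

\begin{proof}
Let $e>0$ be smooth with mean one. By \cite[Theorem 2.2]{Li}, there is a smooth periodic $w$ with $\ol w=0$, $A_0^{-1}+D^2w>0$, and $\det(A_0^{-1}+D^2w)=e/\det A_0$. For non-negative symmetric matrices, $m(\det A\det A')^{1/m}\le A:A'$. Hence
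\[
m\int(ea^d)^{1/m}\le\int(A_0+Z):(A_0^{-1}+D^2w)=m+X.
\]
The matrices $\cof(A_0^{-1}+sD^2w)$, $0\le s\le1$, are divergence-free and bounded below by $c(1-s)^d\Id$. Therefore
\[
-\frac1{\det A_0}\int(e-1)w=\int_0^1\!\!\int\cof(A_0^{-1}+sD^2w)\nabla w\cdot\nabla w\,ds\ge c\|\nabla w\|_2^2.
\]
Now let $e\to a/\ol a$ in $L^1$ and a.e. Along a subsequence, $w$ converges uniformly, and $\nabla w$ converges boundedly a.e. The second inequality gives \eqref{eqci2}, because $\ol w=0$ and $\ol a\ge\frac14$. The first gives $m\,\ol a^{\,d/m}\le m+X$ by Fatou's lemma. Finally, $(1+X/m)^{1+1/d}\le(1+X/m)(1+X/(md))\le1+X/d+X^2$.
\end{proof}

We shall apply this lemma twice in the following way. Let $n_\circ,p_\circ\ge0$ be bounded, let $S\ge0$, and let $Z$ be the localised tensor of a balanced triple $(n-n_\circ,J,R+S+(p(n)-p_\circ)\Id)$. Take $A_0:=\operatorname{diag}(\Lambda,\Pi\Id)$ with $\Lambda>4\|n_\circ\|_\infty$ and $\Pi>3\|p_\circ\|_\infty$, and put
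\begin{equation}\label{eqa}
\begin{gathered}
\varrho:=\frac{\chi\mu(n-n_\circ)}\Lambda\ge-\frac12,\qquad s:=\frac{\chi(p(n)-p_\circ)}\Pi\ge-\frac13,\\
a_1:=(1+\varrho)^{1/d}-1,\quad a_2:=\det(\Id+sG)^{1/d}-1,\quad a:=(1+a_1)(1+a_2).
\end{gathered}
\end{equation}
The upper left entry of $A_0+Z$ is $\Lambda(1+\varrho)\ge\chi\mu n$. Since $R=J\otimes J/n$, its Schur complement is at least $\Pi(\Id+sG)>0$. Moreover, $\frac14\le a\le C(1+n^{\gamma+1/d})$. By Proposition \ref{propint}, all hypotheses of Lemma \ref{lemmaci} hold.

The next proposition bounds the strong quantity $Y$ by the kinetic energy and the weak norm $\cN$. Let $I_k:=(\frac k{10},1-\frac k{10})$ for $0\le k\le4$.

\begin{proposition}\label{propstrong}
Let $E_0=1$. Then $Y(I_3)\le C\cE$. Moreover, there is $C_0$ such that for all $\eta\in(0,\frac12]$,
\[
Y(I_4)\le C_0\eta^2\cE+C_\eta\big(\cK+\cE^{1/2}\cN+\cE^{21/20}\big).
\]
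\end{proposition}

\begin{proof}
Fix a species, a chart satisfying \eqref{eqeta}, and $k\le3$. Choose $\theta\in C_c^\infty(I_k)$ equal to $1$ on $I_{k+1}$. We use \eqref{eqa} for the triple \eqref{eqrelative} with $L=L_0$, so that $n_\circ=n_\infty$ and $p_\circ=p(n_\infty)$.

\smallskip\noindent\textbf{Step 1: coercivity.} In this step the constants do not depend on $\eta$. Fix $\Pi$. Let $l:=(\varrho+s\tr G)/d$ be the linear part of $a-1$, and put
\[
b:=a-1-l=a_1a_2-\Big(\frac\varrho d-a_1\Big)-\Big(\frac{s\tr G}d-a_2\Big).
\]
Since $p$ is increasing, $\varrho$ and $s$ have the same sign. Also, $a_2$ lies between $(1-\eta)s$ and $(1+\eta)s$. Hence $a_1a_2\ge\frac12|a_1||s|$.

Next, $|a_1|\ge c\min\{|\varrho|,|\varrho|^{1/d}\}$. With $|r|\le C|\pi|$ we obtain
\[
0\le\frac\varrho d-a_1\le C|\varrho|\min\{|\varrho|,1\}\le\frac C\Lambda|a_1||s|.
\]
We fix $\Lambda$ so large that the right hand side is at most $\frac14|a_1||s|$.

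The last bracket in $b$ is the difference between the arithmetic and the geometric mean of the eigenvalues of $\Id+sG$. These eigenvalues are comparable to $1+|s|$ and differ by at most $2\eta|s|$. By Taylor's formula and \eqref{eqelem}, the bracket is at most $C\eta^2s^2/(1+|s|)\le C_1\eta^2\chi\cH$. Altogether,
\begin{equation}\label{eqcoercive}
b^+:=b+C_1\eta^2\chi\cH\ge\tfrac14|a_1||s|\ge c_1\chi^2W.
\end{equation}
Set $B:=\int_{\T^m}b^+<\infty$.

\smallskip\noindent\textbf{Step 2: the two basic inequalities.} From now on $C$ may depend on $\eta$. By \eqref{eqelem}, $l=\chi\varphi\,r^\flat+O(\chi\cH)$ with the Lipschitz function $\varphi=(\mu/\Lambda+p'(n_\infty)\tr G/\Pi)/d$. For Lipschitz $v$ on $\T^m$, this gives
\begin{equation}\label{eql}
\Big|\int lv\Big|\le C\cN\|v\|_{H^1}+C\cE\|v\|_\infty.
\end{equation}
Let $w$ be given by Lemma \ref{lemmaci}. We have $a-1=l+b$ and $\|b\|_1\le B+C\cE$. So \eqref{eqci2}, \eqref{eql}, and the inequalities of Poincar\'e and Young yield
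\begin{equation}\label{eqw}
\|\nabla w\|_2^2\le C\big(\cN^2+(\cE+B)\|\nabla w\|_\infty\big).
\end{equation}

By \eqref{eqdivZ}, \eqref{eqrelative}, and \eqref{eqelem}, we have $|\Div Z|\le C(d_1+d_2)\one_{I_k}(t)$, where
\begin{align*}
d_1&:=|r^\flat|+|\nabla\phi|+(1+\tau^{-1})|J|\one_{\{n\le L_0\}},\\
d_2&:=\cH+(1+\tau^{-2})|J|^2/n+|S|+|F|.
\end{align*}
Here we used $(1+\tau^{-1})|J|\le n+(1+\tau^{-2})|J|^2/n$ on $\{n>L_0\}$. On $I_k\times\Omega$ we have $\|d_1\|_2\le C\cE^{1/2}$ and, by Lemma \ref{lemmaforce}, $\|d_2\|_1\le C(\cE+\cE^{1/3}Y(I_k))$. Furthermore, $A_0^{-1}:Z=d\,l+O(\chi|R|+\chi|S|)$. Hence $X=d\int l+X'$ with
\[
|X'|\le C\big(\cK+\cE^{1/3}Y(I_k)+\cE^{1/2}\|\nabla w\|_2+\cE\|\nabla w\|_\infty\big).
\]
In particular $|X'|\le C$, by Proposition \ref{propint} and \eqref{eqsemiconvex}. In \eqref{eqci1} the terms $\int l$ cancel, and we are left with $\int b\le C|X'|+C(\int l)^2$. Using \eqref{eql} with $v=1$, we find
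\begin{equation}\label{eqB}
B\le C_1\eta^2\!\int\chi\cH+C\big(\cK+\cE^2+\cE^{1/3}Y(I_k)+\cE^{1/2}(\cN+\|\nabla w\|_2)+\cE\|\nabla w\|_\infty\big).
\end{equation}

\smallskip\noindent\textbf{Step 3: iteration.} By \eqref{eqw}, $\|\nabla w\|_2^2\le C(\cE+B)$. We insert this into \eqref{eqB} and use Young's inequality to get
\begin{equation}\label{eqB2}
B\le C\big(\cE+\cE^{1/3}Y(I_k)\big).
\end{equation}
Summing \eqref{eqcoercive} over charts and species gives $Y(I_{k+1})\le C(\cE+\cE^{1/3}Y(I_k))$. Since $Y(I_0)\le C$, three steps lead to $Y(I_3)\le C\cE$.

Now take $k=3$. Then \eqref{eqB2} gives $B+\|\nabla w\|_2^2\le C\cE$, and \eqref{eqsemiconvex} gives $\|\nabla w\|_\infty\le C\cE^{1/10}$. Returning to \eqref{eqw}, we obtain $\|\nabla w\|_2\le C(\cN+\cE^{11/20})$. Thus \eqref{eqB} becomes
\[
B\le C_1\eta^2\int\chi\cH+C\big(\cK+\cE^{1/2}\cN+\cE^{21/20}\big).
\]
We sum once more. The coefficient of $\eta^2\cE$ does not depend on $\eta$, because neither $c_1$, $C_1$ nor the bound $\sum_\alpha\chi_\alpha\le5^d$ does.
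\end{proof}

\subsection*{Pairing the fluxes with electric fields}
The weak norm is controlled by the pairing of \cite{GG,FK}, which we use in dual form.

\begin{proposition}\label{propweak}
Let $E_0=1$. Then $\|r_i(t)\|_*\le C(\cK^{1/2}+\cE)$ for all $i$ and a.e.\ $t\in(0,1)$.
\end{proposition}

\begin{proof}
On $N$-tuples of $L^2$ functions with zero mean, the symmetric form
\[
\mathfrak b(v,\rho):=\sum_i\int_\Omega\Big(h_i'(n_{i,\infty})v_i+z_i\,\cG\sum_jz_jv_j\Big)\rho_i
\]
is coercive, because $\cG$ is non-negative. Let $\|\zeta_i\|_{C^1}\le1$. The Lax--Milgram lemma gives $\rho$ and constants $c_i$ with
\[
h_i'(n_{i,\infty})\rho_i+z_i\,\cG\sum_jz_j\rho_j=\zeta_i+c_i,\qquad\|\rho_i\|_2+|c_i|\le C.
\]
Since $\cG$ maps $L^2$ to $L^\infty$ and $L^\infty$ to $C^1$, the equation shows that $\|\rho_i\|_{C^1}\le C$. Hence $u_i:=\lambda\cG\rho_i$ is bounded in $C^2$. The fields
\[
\xi_i:=\frac{\nabla u_i}{n_{i,\infty}}
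\]
are therefore tangential and bounded in $C^1$.

We have $-\Delta u_i=\rho_i$, $p_i'(s)=sh_i'(s)$, and $z_i\nabla\psi_\infty=-h_i'(n_{i,\infty})\nabla n_{i,\infty}$. The terms containing $\nabla n_{i,\infty}$ cancel, and we get
\begin{gather*}
-p_i'(n_{i,\infty})r_i\,\nabla\cdot\xi_i+z_ir_i\nabla\psi_\infty\cdot\xi_i=h_i'(n_{i,\infty})r_i\rho_i,\\
\int_\Omega z_in_{i,\infty}\nabla\phi\cdot\xi_i=\int_\Omega z_i\phi\rho_i.
\end{gather*}
After integrating the first identity and summing over $i$, the right hand sides add up to $\mathfrak b(r,\rho)=\sum_i\int_\Omega r_i\zeta_i$.

Fix $0\le\theta\in C_c^\infty(I_3)$ with $\int\theta=1$, and test \eqref{eqrelative}, for $L=L_0$, with $\theta\xi_i$. By \eqref{eqelem}, replacing $\pi_i$ by $p_i'(n_{i,\infty})r_i$ costs $C\cE$. The terms with $J_i$ and $R_i$ are bounded by \eqref{eqkinetic}. Those with $S_i$ and $F_i$ are bounded by $C\cE$, by Lemma \ref{lemmaforce} and $Y(I_3)\le C\cE$. Thus
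\[
\Big|\sum_i\iint\theta\,r_i\zeta_i\Big|\le C(\cK^{1/2}+\cE),
\]
and \eqref{eqslow} completes the proof.
\end{proof}

\subsection*{Large energies}
It remains to exclude solutions which stay away from equilibrium while hardly moving. The localisation in Step 3 below is related to the upper semicontinuity argument of De Rosa, Serre, and Tione \cite{DST}.

\begin{proposition}\label{propcompact}
Let $(n_i^k,J_i^k)$ be weak solutions on $(0,1)$, with arbitrary relaxation times $\tau_i^k$, such that $\cK_k\le\cE_k\le E_0$ and $\cK_k\to0$. Then $\int_0^1(E^k-E_\infty)\,dt\to0$.
\end{proposition}

\begin{proof}
It suffices to prove the claim along a subsequence.

\smallskip\noindent\textbf{Step 1: weak limits.} By Proposition \ref{propint}, we may assume that $n^k\rightharpoonup n^*$ in $L^{\gamma+1/d}\subset L^{4/3}$ and $p(n^k)\rightharpoonup p^*$ in $L^{1+1/(d\gamma)}$. The limits satisfy $n^*\le C(1+p^*)$ and $\int_\Omega p^*(t)\le C$. By \eqref{eqkinetic}, $J^k$, $J^k/\tau^k$, and $R^k$ tend to zero in $L^1$.

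By \eqref{eqslow} and the compactness of $L^{4/3}\subset C^1(\ol\Omega)^*$, the limit $n^*$ does not depend on $t$, and $\esssup_t\|n^k-n^*\|_*\to0$. Let $\psi^*$ be the potential of $(n_i^*)_i$. The embedding $L^{4/3}\subset H^1(\Omega)^*$ is compact, so Ehrling's lemma gives $\|\nabla\cG v\|_2\le\epsilon\|v\|_{4/3}+C_\epsilon\|v\|_*$. Hence $\nabla\psi^k\to\nabla\psi^*$ in $L^{4/3}(0,1;L^2)$. With the energy bound we conclude that
\begin{equation}\label{eqfield}
\nabla\psi^k\to\nabla\psi^*\quad\text{in }L^2((0,1)\times\Omega).
\end{equation}

\smallskip\noindent\textbf{Step 2: the limits are bounded.} Put $\hat p:=\int_0^1p^*dt$. We claim that
\begin{equation}\label{eqlimit}
n^*\in L^q(\Omega),\qquad \iint p^*\nabla\cdot\xi=\iint zn^*\nabla\psi^*\cdot\xi\quad\text{for all tangential test fields }\xi.
\end{equation}

In case I we have $\gamma+1/d\ge q$. Use the splitting $r=v+\sigma$ from Lemma \ref{lemmaforce}. By \eqref{eqq}, \eqref{eqtail}, and Proposition \ref{propint}, $r^k\nabla\phi^k$ is the sum of a field bounded by $C_L$ and a field whose $L^1$ norm tends to zero as $L\to\infty$, uniformly in $k$. So the forces $n^k\nabla\psi^k$ are equi-integrable. By \eqref{eqfield} and Egorov's theorem they converge weakly to $n^*\nabla\psi^*$, which proves \eqref{eqlimit}.

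In case II we write the force term as $z^2\cF(n^k)[\xi]-z\int_\Omega n^k\nabla\cG D\cdot\xi$. This expression passes to the limit by \eqref{eqfield}. Let $S$ be the stress of $n^*$ from Lemma \ref{lemmastress}. Then the time-independent triple $(0,0,\hat p\Id+z^2S)$ is balanced by an integrable force. We apply \eqref{eqserre} in $\R^3$ to the spatial block of its localised tensor and obtain $\hat p\in L^{3/2}$. Hence $n^*\in L^{3/2}$. Thus $\cF(n^*)$ is given by the product $n^*\nabla\cG n^*$, and \eqref{eqlimit} follows.

By Lemma \ref{lemmareg}, $n^*$ and $\hat p$ are bounded. By \eqref{eqlimit}, $p^*-\hat p$ depends only on $t$. Since $\int_\Omega p^*(t)\le C$, also $p^*$ is bounded.

\smallskip\noindent\textbf{Step 3: strong convergence.} Fix $L\ge L_0$. By Lemma \ref{lemmaforce}, Proposition \ref{propint}, and \eqref{eqlimit}, the triple
\[
\big(n^k-n^*,\ J^k,\ R^k+S^k+(p(n^k)-p^*)\Id\big)
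\]
is balanced by a force $f^k$, where $\|S^k\|_1\le C\omega(L)$ and $\|f^k\|_1\le C_L$.

Let $U\subset(0,1)\times\Omega$ be a cube of side $\ell$, and let $U'$ be the concentric cube of side $\ell/2$. We rescale $U$ to the unit cube, which multiplies the force by $\ell$. There we use \eqref{eqZ} and \eqref{eqa} with the identity chart, with $n_\circ=n^*$ and $p_\circ=p^*$, and with a fixed cut-off $\chi$ equal to $1$ on the image of $U'$. We fix $\Pi$ and leave $\Lambda\ge1$ free. Put
\[
e_k:=\frac1{|U|}\int_U\big(|S^k|+\ell|f^k|\big).
\]
The functions $w_k$ of Lemma \ref{lemmaci} lie in the compact set $\cS$. Hence the weakly null terms $(n^k-n^*)\partial_t\chi$ and $(p(n^k)-p^*)\nabla\chi$ in $\Div Z$ contribute $o(1)$ to $X$ as $k\to\infty$. The same holds for $\int\varrho$, $\int s$, and the terms containing $J^k$ or $R^k$. Thus $|X|\le C_\Lambda e_k+o(1)$. If $e_k\le1$, then \eqref{eqci1} gives
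\[
\int(a-1)\le C_\Lambda e_k+o(1).
\]

Here $a=(1+a_1)(1+s)$. Split $s=s'+s''$ with $s':=\chi(p(n^k)-p(n^*))/\Pi$. The function $s''$ is bounded and depends neither on $k$ nor on $\Lambda$. We have
\[
0\le a_1s'=(a-1)-s-(1+s'')a_1,\qquad |a_1-\varrho/d|\le C|\varrho|^{4/3},
\]
and $\int(1+s'')\varrho\to0$. Where $\chi=1$, we also have $\Lambda a_1s'\ge c\,\delta_k$ with
\[
\delta_k:=\min\{1,|n^k-n^*|\}\,\min\{1,|p(n^k)-p(n^*)|\}.
\]
Multiplying by $\Lambda$ and scaling back, we find
\[
\int_{U'}\delta_k\le C\Lambda^{-1/3}\int_U|n^k-n^*|^{4/3}+C_\Lambda\int_U\big(|S^k|+\ell|f^k|\big)+o(1).
\]
This also holds if $e_k>1$, because $\delta_k\le1$.

For small $\ell$, a compact set $K\subset(0,1)\times\Omega$ is covered by finitely many cubes $U'$ such that the cubes $U$ have overlap bounded in terms of $d$. Therefore
\[
\limsup_{k\to\infty}\int_K\delta_k\le C\Lambda^{-1/3}+C_\Lambda\big(\omega(L)+\ell C_L\big).
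\]
We let $\ell\to0$, then $L\to\infty$, and then $\Lambda\to\infty$. Since $p$ is strictly increasing, $n^k\to n^*$ in measure.

It follows that $p^*=p(n^*)$. By \eqref{eqlimit}, $(n_i^*)_i$ is a steady state, so it is the equilibrium. By Vitali's theorem and Proposition \ref{propint}, $\cH_i^k\to0$ in $L^1$. Together with \eqref{eqfield} and Lemma \ref{lemmarel}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremeep}]
It suffices to show that $\essinf(E-E_\infty)\le\frac12\cE+C\cK$ whenever $\cK\le\cE\le E_0$.

\smallskip\noindent\textbf{Step 1.} Let $\cE\le1$. Extending and mollifying test functions at scale $\epsilon\le1$ gives
\[
\|v\|_{H^1(\Omega)^*}\le C\epsilon\|v\|_2+C\epsilon^{-d/2}\|v\|_*.
\]
We apply this to $r^\flat$. Since $\|r-r^\flat\|_1\le C\cE$, Proposition \ref{propweak} yields $\cN\le C\epsilon\cE^{1/2}+C_\epsilon(\cK^{1/2}+\cE)$. By Young's inequality,
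\[
\cE^{1/2}\cN\le C\epsilon\cE+C_\epsilon\big(\cK+\cE^{3/2}\big).
\]

\smallskip\noindent\textbf{Step 2.} By Lemma \ref{lemmarel}, Lemma \ref{lemmaforce} with $L=L_0$, and $\cH\le CW$, we have $\int_{I_4}(E-E_\infty)\le\cK+C_2Y(I_4)$, where $C_2$ does not depend on $\eta$. Proposition \ref{propstrong} and Step 1 give
\[
\int_{I_4}(E-E_\infty)\,dt\le\big(C_0C_2\eta^2+C_\eta\epsilon+C_{\eta,\epsilon}\cE^{1/20}\big)\cE+C_{\eta,\epsilon}\cK.
\]
We choose $\eta$, then $\epsilon$, and then $\delta\in(0,1]$ so that the bracket is at most $\frac1{10}$ for $\cE\le\delta$. Since $|I_4|=\frac15$, the theorem follows for $\cE\le\delta$. No compactness argument has entered the choice of $\delta$ and $C_{EEP}(\delta)$.

\smallskip\noindent\textbf{Step 3.} Let $\delta<\cE\le E_0$. By Proposition \ref{propcompact}, there is $\epsilon_0>0$, depending only on $E_0$ and the data, such that $\cK\le\epsilon_0$ implies $\int_0^1(E-E_\infty)\le\frac\delta2\le\frac12\cE$. If $\cK>\epsilon_0$, then $\cE\le E_0\epsilon_0^{-1}\cK$. The desired inequality holds in both cases.
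\end{proof}

\section{Proof of the convergence results}\label{secconv}

The EEP inequality and \eqref{eqeplaw} give a contraction over each unit of time.

\begin{proof}[Proof of Theorem \ref{theoremdecay}]
By \eqref{eqeplaw}, $E-E_\infty$ agrees a.e.\ with a non-increasing, right-continuous function $e$ on $[0,\infty)$, and $\int_t^{t+1}P\le e(t)-e(t+1)$ for all $t\ge0$. Write $A:=C_{EEP}(E_0)$. Theorem \ref{theoremeep} on $(t,t+1)$ gives
\[
e(t+1)\le\tfrac12e(t)+A\Theta\big(e(t)-e(t+1)\big).
\]
Since $\Theta\ge2$, it follows that
\[
e(t+1)\le\Big(1-\frac1{2+2A\Theta}\Big)e(t)\le\exp\Big(-\frac1{(1+2A)\Theta}\Big)e(t).
\]
By iteration and monotonicity, $e(t)\le2e(0)\exp(-t/((1+2A)\Theta))$.

Let $\delta$ be as in the proof of Theorem \ref{theoremeep}. Then $e(t_0)\le\delta$ at the time $t_0:=(1+2A)\Theta\ln(1+2E_0/\delta)$. From $t_0$ on, we repeat the argument with $C_{EEP}(\delta)$ in place of $A$. With $\kappa:=(1+2C_{EEP}(\delta))^{-1}$ we obtain
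\[
e(t)\le2\exp(\kappa t_0/\Theta)\,e(0)\exp(-\kappa t/\Theta)\qquad\text{for all }t\ge0.
\]
The quotient $t_0/\Theta$ depends only on $E_0$ and the data.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corconv}]
By \eqref{eqelem}, $\|r\|_1\le C(\|\cH\|_1^{1/2}+\|\cH\|_1)$. Moreover, $\|J\|_1^2\le\|n\|_1\int_\Omega|J|^2/n$. The first claim follows from Lemma \ref{lemmarel}, Poincar\'e's inequality, and Theorem \ref{theoremdecay}. If $n\le K$, then $r^2\le C_K\cH$ and $|J|^2\le K|J|^2/n$, which gives the $L^2$ estimates.

For the last claim, modify each $p_i$ above $1+K+\max_j\|n_{j,\infty}\|_\infty$ so that it satisfies Assumption \ref{assump} with $\gamma_i=2$. This does not affect the solution, its entropy, the equilibrium, or conditions (a) and (c). Hence Theorem \ref{theoremdecay} applies to the modified system.
\end{proof}

\section{Conclusion and Outlook}

Friction acts only on the momenta in \eqref{eqsystem}. Nevertheless, the energy inequality forces every finite-energy weak solution to approach a positive equilibrium exponentially fast, provided that no steady state contains vacuum. The pairing of fluxes with electric fields controls the large scales, and the sign of the convective stress controls the small scales and the concentrations. The following questions are not answered here.
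\begin{itemize}
\item For several species in three dimensions with some $\gamma_i\le5/4$, we obtain convergence only for bounded densities. The attraction of opposite charges is not covered by Lemma \ref{lemmastress}.
\item For isentropic pressure laws and strong doping, equilibria can contain vacuum. The estimates \eqref{eqelem} and the test fields $\nabla u_i/n_{i,\infty}$ then degenerate.
\item The prefactor in Theorem \ref{theoremdecay} is not explicit for large energies. A quantitative version of Proposition \ref{propcompact} would remove this defect.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{MRS} P.~A. Markowich, C.~A. Ringhofer, and C. Schmeiser, \emph{Semiconductor Equations}, Springer, Vienna, 1990.

\bibitem{HY} L. Hsiao and T. Yang, \emph{Asymptotics of initial boundary value problems for hydrodynamic and drift diffusion models for semiconductors}, J. Differential Equations 170 (2001).

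\bibitem{GS} Y. Guo and W. Strauss, \emph{Stability of semiconductor states with insulating and contact boundary conditions}, Arch. Ration. Mech. Anal. 179 (2006).

\bibitem{FHMZ} Y.-H. Feng, H. Hu, M. Mei, and Y. Zhu, \emph{3D full hydrodynamic model for semiconductor optoelectronic devices: stability of thermal equilibrium states}, J. Differential Equations 403 (2024).

\bibitem{CJ} Y.-P. Choi and J. Jung, \emph{Global large smooth solutions and overdamped limits for the damped isothermal Euler--Poisson system}, arXiv:2606.04693.

\bibitem{PSX} Y.-J. Peng, L.-Y. Shou, and J. Xu, \emph{Global relaxation limit for the one-fluid Euler--Poisson system with large smooth data}, arXiv:2606.18015.

\bibitem{HPY} F. Huang, R. Pan, and H. Yu, \emph{Large time behavior of Euler--Poisson system for semiconductor}, Sci. China Ser. A 51 (2008).

\bibitem{HLYY} F. Huang, T. Li, H. Yu, and D. Yuan, \emph{Large time behavior of entropy solutions to one-dimensional unipolar hydrodynamic model for semiconductor devices}, arXiv:1711.05870.

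\bibitem{YZ} H. Yu and Y. Zhan, \emph{Large time behavior of solutions to multi-dimensional bipolar hydrodynamic model of semiconductors with vacuum}, J. Math. Anal. Appl. 438 (2016).

\bibitem{FK} K. Fellner and M. Kniely, \emph{Uniform convergence to equilibrium for a family of drift--diffusion models with trap-assisted recombination and self-consistent potential}, Math. Methods Appl. Sci. 44 (2021).

\bibitem{GG} H. Gajewski and K. G\"artner, \emph{On the discretization of van Roosbroeck's equations with magnetic field}, Z. Angew. Math. Mech. 76 (1996).

\bibitem{Se18} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018); arXiv:1705.00331.

\bibitem{AAMN} D. Albritton, S. Armstrong, J.-C. Mourrat, and M. Novack, \emph{Variational methods for the kinetic Fokker--Planck equation}, Anal. PDE 17 (2024).

\bibitem{Lu} J. Lu, \emph{A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics}, arXiv:2605.01933.

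\bibitem{IK} J.~H. Irving and J.~G. Kirkwood, \emph{The statistical mechanical theory of transport processes. IV. The equations of hydrodynamics}, J. Chem. Phys. 18 (1950).

\bibitem{Se19} D. Serre, \emph{Compensated integrability. Applications to the Vlasov--Poisson equation and other models of mathematical physics}, J. Math. Pures Appl. 127 (2019).

\bibitem{Au} T. Aubin, \emph{R\'eduction du cas positif de l'\'equation de Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes \`a la d\'emonstration d'une in\'egalit\'e}, J. Funct. Anal. 57 (1984).

\bibitem{Li} Y.~Y. Li, \emph{Some existence results for fully nonlinear elliptic equations of Monge--Amp\`ere type}, Comm. Pure Appl. Math. 43 (1990).

\bibitem{DST} L. De Rosa, D. Serre, and R. Tione, \emph{On the upper semicontinuity of a quasiconcave functional}, J. Funct. Anal. 279 (2020); arXiv:1906.06510.

\end{thebibliography}

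\end{document}
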